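\documentclass{amsart}
\usepackage{times,amssymb}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ii}{{\bf i}}
\newcommand{\m}{{\bf m}}
\newcommand{\ee}{{\bf e}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ga}{\mathsf{a}}
\newcommand{\gc}{\mathsf{c}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Modularity of Argyres--Douglas Schur indices]
{Positive braids, Bailey's lemma and the modularity of Argyres--Douglas Schur indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
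We prove the modularity conjecture of Beem and Rastelli for the Schur indices, given by the C\'ordova--Shao trace, of the Argyres--Douglas theories $(\g,A_{N-1})$ for all $\g$ of type $ADE$ and all $N$. No coprimality is assumed. The normalized index is a sum of quasimodular forms and solves a monic modular linear differential equation. The same holds for the quiver of every periodic positive braid.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
A step of the Bailey chain~\cite{A,Ba} multiplies one sequence by a Gaussian and transforms its partner by a $q$-hypergeometric kernel. Repeating the step equates a multiple sum with a theta series, and this is how one sees that the sums of Andrews--Gordon type are modular.

Four-dimensional $\mathcal N=2$ superconformal theories provide many more multiple sums that should be modular. Beem and Rastelli~\cite{BR} conjectured that the normalized Schur index of every such theory solves a monic modular linear differential equation. Beem, Razamat and Singh~\cite{BRS} asked which of these indices are quasimodular. An Argyres--Douglas theory usually has no $\mathcal N=2$ Lagrangian. For these theories C\'ordova and Shao~\cite{CS}, building on~\cite{CNV}, express the index as the trace of a product of quantum dilogarithms. This trace is an explicit $q$-series, and we take it as the definition of the index.

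The conjecture is known when the index is the character of a quasi-lisse vertex algebra~\cite{AK}. Boundary admissible $W$-algebras are the candidates for $(\g,A_{N-1})$ when $N$ is prime to the Coxeter number $h$. Closed formulas for various Argyres--Douglas indices have been obtained by field-theoretic arguments~\cite{BN,PY,So,Y}, and modular properties of isolated theories are studied in~\cite{Eta}. When $\gcd(N,h)>1$ the theory in general has flavor symmetry and marginal couplings. The formulas of~\cite{BN} are then indefinite sums, and Creutzig~\cite{Cr} asked whether such series continue to meromorphic Jacobi forms. We know of no published argument that covers all $\g$ and $N$.

In this paper we prove modularity, in the sense of both~\cite{BR} and~\cite{BRS}, for all $(\g,A_{N-1})$. The proof has two parts. A Bailey chain with one kind of step for each simple root turns the trace into an indefinite theta series of signature $(r,f)$. Here $r$ is the rank of $\g$ and $f$ is the rank of the flavor symmetry. Series of this signature are typically mock modular of higher depth. Ours has isotropic walls that meet at right angles, and we show that every series with this property is built from Kronecker's function.

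The paper is organized as follows. Section~\ref{sec:back} defines the index, states the main result (Theorem~\ref{thm:main}) and collects the facts about quantum groups that we use. In section~\ref{sec:bailey} the trace is evaluated. Section~\ref{sec:theta} treats theta series with isotropic walls and is independent of the rest. The main theorem is proved in section~\ref{sec:mod}, and section~\ref{sec:concl} contains some remarks.

\section{Positive braids and quantum groups}\label{sec:back}

Let $\g$ be simple of type $ADE$ and rank $r$. We denote by $\alpha_i$, $\omega_i$, $P$, $W$ and $\rho$ its simple roots, fundamental weights, weight lattice, Weyl group and Weyl vector, with $(\alpha_i,\alpha_i)=2$. We write $v=q^{1/2}$, $(q)_n=\prod_{k=1}^n(1-q^k)$ and
\[
E(x)=\sum_{n\ge0}\frac{(-vx)^n}{(q)_n}.
\]

\subsection{The Schur index of a word}
Fix a word $\ii=(i_1,\dots,i_L)$ in which each of $1,\dots,r$ occurs. Let $\beta=\sigma_{i_1}\cdots\sigma_{i_L}$ be its image in the braid group of $\g$ and $w$ its image in $W$. Give $\Z^L$, with basis $\ve_j$, the skew form
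\[
\langle\ve_j,\ve_k\rangle=\tfrac12(\alpha_{i_j},\alpha_{i_k})\sgn(j-k).
\]
The quantum torus has the product $X_\gamma X_{\gamma'}=v^{\langle\gamma,\gamma'\rangle}X_{\gamma+\gamma'}$. The \textbf{charge lattice} is
\[
\Gamma=\Big\{\m\in\Z^L:\ \sum_jm_j\alpha_{i_j}=0\Big\}.
\]
It has the basis $\ve_k-\ve_j$, where $j<k$ are consecutive occurrences of a letter. The pairings of these vectors define the usual quiver of $\ii$. For $\ii=(1,\dots,r)^N$ it is the triangle product $\g\boxtimes A_{N-1}$, a BPS quiver of the theory $(\g,A_{N-1})$~\cite{CNV}.

Mutation of a basis at its element $\gamma$ replaces $\gamma$ by $-\gamma$, and every other $\gamma'$ by $\gamma'+\max(\langle\gamma',\gamma\rangle,0)\gamma$. A maximal green sequence mutates only at nonnegative combinations of the initial basis, and ends with the negative of that basis. The \textbf{spectrum generator} $S$ is the ordered product of the $E(X_\gamma)$ along such a sequence. It does not depend on the sequence~\cite{Ke}. The following sequence is of the kind used in~\cite{SW}.

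\begin{lemma}\label{lem:green}
With the pairs $(j,k)$ in lexicographic order,
\begin{equation}\label{eq:S}
S=\prod_{j<k,\ i_j=i_k}E(X_{\ve_k-\ve_j}).
\end{equation}
\end{lemma}

\begin{proof}
To a linear order on $\{1,\dots,L\}$ attach the basis of all $\ve_b-\ve_a$, where $b$ is the next position after $a$, in this order, with the same letter. Start from the natural order. Move $1$ past $2,\dots,L$, then $2$ past $3,\dots,L$, and so on. At the end the order is reversed and the basis is negated.

Just before $j$ passes $k$ the order is
\[
j+1,\dots,k-1,\ j,\ k,\ k+1,\dots,L,\ j-1,\dots,1.
\]
If $i_j\ne i_k$, the move does not change the basis. Otherwise put $\gamma=\ve_k-\ve_j$. The number $\langle\ve_a,\gamma\rangle$ equals $-(\alpha_{i_a},\alpha_{i_j})$ for $j<a<k$, equals $-1$ for $a=j,k$, and is $0$ for all other $a$. Hence the basis vectors $\ve_j-\ve_a$ and $\ve_b-\ve_k$ have pairing $1$ with $\gamma$, and all others have pairing at most $0$. So the move is the mutation at $\gamma$.
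\end{proof}

Write $S=\sum_{\gamma\in\Gamma}S_\gamma X_\gamma$ and $\bar S=\sum_\gamma S_\gamma X_{-\gamma}$. Let $\Gamma_0$ be the radical of the form on $\Gamma$, let $f$ be its rank, and let $\psi$ be a unitary character of $\Gamma_0$. Put $\Tr X_\gamma=\psi(\gamma)$ for $\gamma\in\Gamma_0$ and $\Tr X_\gamma=0$ otherwise. The \textbf{Schur index} of~\cite{CS} is
\begin{equation}\label{eq:index}
\I_\ii(q,\psi)=(q)_\infty^{L-r-f}\Tr(S\bar S)
=(q)_\infty^{L-r-f}\sum_{\gamma-\gamma'\in\Gamma_0}\psi(\gamma-\gamma')S_\gamma S_{\gamma'}.
\end{equation}
The unflavored index corresponds to a character $\psi$ with values $\pm1$.

Let $\beta_0$ be the positive lift of the longest element $w_0\in W$. We call $\ii$ \textbf{periodic} if $\beta^m=\beta_0^{2n}$ for some $m,n\ge1$. In this case we set
\[
\kappa=1+\frac nm,\qquad c_\ii=r+f-12\,|\rho|^2\,\frac{(\kappa-1)^2}{\kappa}.
\]
Since $(\sigma_1\cdots\sigma_r)^h=\beta_0^2$, the word $(1,\dots,r)^N$ is periodic with $\kappa=1+N/h$.

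Let $q=e^{2\pi i\tau}$. A quasimodular form will mean a homogeneous polynomial in $E_2$ whose coefficients are modular forms for a congruence subgroup, holomorphic on the upper half-plane and meromorphic at the cusps. We write $\D^k$ for the $k$-fold Serre derivative starting from weight $0$.

\begin{theorem}\label{thm:main}
Let $\ii$ be periodic and let $\psi$ have finite order. Then \eqref{eq:index} is a power series in $v$ that converges for $|v|<1$. The function $Z(\tau)=q^{-c_\ii/24}\I_\ii(q,\psi)$ has the following properties.
\begin{enumerate}
\item It is a finite sum of quasimodular forms of nonnegative integer weights.
\item It solves an equation $\D^kZ+\sum_{j<k}g_j\D^jZ=0$, where $g_j$ is a holomorphic modular form of weight $2(k-j)$ for $SL_2(\Z)$.
\end{enumerate}
In particular this holds for $(\g,A_{N-1})$ for all $\g$ of type $ADE$ and all $N\ge2$.
\end{theorem}

\subsection{Quantized function algebras}
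Here and in section~\ref{sec:bailey} we take $0<q<1$. Let $K$ be the simply connected compact group of type $\g$, and let $A=\C[K_v]$ be its quantized function algebra, with coproduct $\Delta$. It is spanned by the matrix coefficients $U_{\xi\xi'}$ of the unitary $U_v(\g)$-modules $V_\lambda$, taken in orthonormal weight bases. Let $A_\mu$ be the span of those for which $\xi'$ lies in the weight space $V_\lambda[\mu]$. For $SU(2)$ the fundamental matrix and its basic representation on $\ell^2(\Z_{\ge0})$ are
\[
U=\begin{pmatrix}\ga&-v\gc^*\\ \gc&\ga^*\end{pmatrix},\qquad
\ga e_n=\sqrt{1-q^n}\,e_{n-1},\qquad \gc e_n=v^ne_n .
\]
Restriction to the $i$-th copy of $SU(2)$ gives a representation $\pi_i$ of $A$. We scale the Chevalley generators so that $F_i=E_i^*$ and a doublet $(\xi,F_i\xi)$ has the matrix $U$. Put $D=\prod_{\alpha>0}(1-q^{(\rho,\alpha)})$ and let $\dim_q\lambda$ be the trace of $q^{\rho}$ on $V_\lambda$.

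We need four standard facts~\cite{KS}. For the first three see also Theorem~3.3, Proposition~4.3 and Theorem~5.2 of~\cite{RY}, whose parameter is our $v^{-1}$.

\smallskip\noindent
(Q1) For a reduced word $(j_1,\dots,j_p)$ of $w_0$, the representation $\pi=\pi_{j_1}\otimes\cdots\otimes\pi_{j_p}$ on a Hilbert space $H$ does not depend on the word, up to unitary equivalence.

\smallskip\noindent
(Q2) Let $\xi_i$ and $\bar\xi_i$ be the highest and lowest unit vectors of $V_{\omega_i}$. Up to a phase,
\[
d_i:=\pi(U_{\bar\xi_i\xi_i})=\bigotimes_k\gc^{\,(\omega_i,\ s_{j_p}\cdots s_{j_{k+1}}\alpha_{j_k})}.
\]

\smallskip\noindent
(Q3) The Haar state is $\mathsf h(\phi)=D\Tr(\pi(\phi)\varrho)$ for $\phi\in A_0$, where $\varrho=\prod_id_i^*d_i$.

\smallskip\noindent
(Q4) The $U_{\xi\xi'}$ are orthogonal for $\mathsf h$, and $\mathsf h(U_{\xi\xi'}^*U_{\xi\xi'})=q^{(\rho,\operatorname{wt}\xi)}/\dim_q\lambda$.

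\smallskip
By (Q2) the operators $|d_i|$ grade $H$ by nonnegative sums of simple roots, with finite-dimensional pieces. Let $H_0$ be the algebraic sum of the pieces. Degree zero is spanned by $\Omega=e_0\otimes\cdots\otimes e_0$, and we normalize the equivalences in (Q1) to fix $\Omega$.

\subsection{The braid group action}
Let $T_i$ be the operator on $V_\lambda$ with entries $\langle e_0,\pi_i(U_{\xi\xi'})e_0\rangle$. It has norm at most $1$. If $E_i\xi=0$ and $\xi$ has $\alpha_i$-weight $j+k$, then
\begin{equation}\label{eq:T}
T_iF_i^{(j)}\xi=(-1)^jv^{j(k+1)}F_i^{(k)}\xi ,
\end{equation}
and the two vectors $F_i^{(j)}\xi$, $F_i^{(k)}\xi$ have the same norm. This is Soibelman's description of the quantum Weyl group~\cite{KS}. It follows by applying $(\mathrm{id}\otimes\langle e_0,\cdot\,e_0\rangle)\Delta$ to $(-v\gc^*)^j\ga^k$.

Thus $T_i$ is Lusztig's operator $T'_{i,1}$~\cite[5.2.2]{L}. The $T_i$ satisfy the braid relations. If $x\in W$ and $x\alpha_i=\alpha_j$, then $T_x$ conjugates $E_i,F_i$ into $E_j,F_j$~\cite{J,L}. We write $T_0=T_{\beta_0}$, whose entries are $\langle\Omega,\pi(U_{\xi\xi'})\Omega\rangle$, and $C_\lambda=(\lambda,\lambda+2\rho)$. The next lemma is well known; the proof fixes the normalization.

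\begin{lemma}\label{lem:twist}
On $V_\lambda[\mu]$ we have $T_0^2=(-1)^{(2\rho,\lambda)}v^{C_\lambda-|\mu|^2}$ and $T_0^*T_0=q^{-(\rho,\mu)}v^{C_\lambda-|\mu|^2}$.
\end{lemma}

\begin{proof}
Regard $\mu$ as the weight operator. By \eqref{eq:T}, $T_i^2v^{(\mu,\alpha_i)^2/2}$ commutes with $E_i$ and $F_i$. Let $\alpha_{i'}=-w_0\alpha_i$ and $x=s_{i'}w_0$. Then $x\alpha_i=\alpha_{i'}$ and $T_0^2=T_{x^{-1}}T_{i'}^2T_x$. So $T_0^2v^{(\mu,\alpha_i)^2/2}$ also commutes with $E_i$ and $F_i$.

As $|\mu|^2-(\mu,\alpha_i)^2/2$ is constant on $\alpha_i$-strings, $T_0^2v^{|\mu|^2}$ commutes with all generators and is a scalar. On the highest vector \eqref{eq:T} gives $T_0^2=(-v)^{(2\rho,\lambda)}$, which determines the scalar.

Finally $T_i^*=T_i(-v)^{(\mu,\alpha_i)}$ by \eqref{eq:T}. Hence $T_0^*=T_0(-v)^{(2\rho,\mu)}$, and the second formula follows.
\end{proof}

\section{A Bailey lemma for the braid group}\label{sec:bailey}

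Define $\T_i:A\to A$ by $\T_iU_{\xi\xi'}=(UT_i)_{\xi\xi'}$. Equivalently, $\T_i=(\mathrm{id}\otimes\langle e_0,\pi_i(\cdot)e_0\rangle)\Delta$. For $SU(2)$ it multiplies the spin $n$ part of $A_0$ by the Gaussian $(-1)^nq^{n(n+1)/2}$. We first find the kernel by which it acts on the other side.

\subsection{The kernel}
For $m\in\Z$ define an operator on $\ell^2(\Z_{\ge0})$ by
\begin{equation}\label{eq:R}
R(m)e_\ell=\chi(\ell+m,\ell)\,e_{\ell+m},\qquad
\chi(k,\ell)=(-1)^\ell v^{k\ell+\ell}\sqrt{\frac{(q)_\infty}{(q)_k(q)_\ell}},
\end{equation}
where $\chi(k,\ell)=0$ for $k<0$. Euler's identity gives $\sum_\ell\chi(k,\ell)^2=1$ for $k\ge0$. That is, $\sum_mR(m)R(m)^*=1$. Put also $b^+=\gc^{-1}\ga^*$ and $b^-=\ga\gc^{-1}$.

For each $i$ choose a reduced word of $w_0$ that ends in $i$. Let $R_i(m)$ and $b_i^\pm$ be these operators acting in the last tensor factor of $H$. They shift the degree by $m\alpha_i$ and $\pm\alpha_i$ respectively.

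\begin{lemma}\label{lem:kernel}
For $\phi\in A_\mu$ and $n=(\mu,\alpha_i)$,
\[
\pi(\T_i\phi)=\sum_{m\in\Z}R_i(m+n)\,\pi(\phi)\,R_i(m)^* .
\]
\end{lemma}

\begin{proof}
By coassociativity it is enough to treat $SU(2)$. We use the decomposition of the tensor square of the basic representation, due to Koornwinder~\cite{Ko}. On the tensor square
\[
\Delta\ga=\ga\otimes\ga-v\gc\otimes\gc,\qquad \Delta\gc=\gc\otimes\ga+\ga^*\otimes\gc.
\]
For $k\in\Z$ let
\[
\Omega_k=\sqrt{(q)_\infty}\sum_{x-y=k}\frac{v^{xy}}{\sqrt{(q)_x(q)_y}}\,e_x\otimes e_y .
\]
These vectors are orthonormal by the Durfee rectangle identity. Comparing coefficients gives $\Delta\ga\,\Omega_k=0$, $\Delta\gc\,\Omega_k=\Omega_{k+1}$ and $\Delta\gc^*\,\Omega_k=\Omega_{k-1}$.

Hence the vectors $e_{\ell,k}=(\Delta\ga^*)^\ell\Omega_k/\sqrt{(q)_\ell}$ are orthonormal. The algebra acts on the index $\ell$ by the basic representation, and an element of $A_n$ raises $k-\ell$ by $n$.

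Since $\Delta\ga(e_k\otimes e_0)=-v^{k+1}e_k\otimes e_0$, the component of $e_k\otimes e_0$ along $e_{\ell,k}$ is $\chi(k,\ell)$. The squares of these components add up to $1$, so $e_k\otimes e_0=\sum_\ell\chi(k,\ell)e_{\ell,k}$. Therefore
\[
\langle e_{k'},(\T\phi)e_k\rangle
=\langle e_{k'}\otimes e_0,\Delta\phi\,(e_k\otimes e_0)\rangle
=\sum_{k'-\ell'=k-\ell+n}\chi(k',\ell')\chi(k,\ell)\langle e_{\ell'},\phi\,e_\ell\rangle ,
\]
which is the claim.
\end{proof}

The kernel factorizes. A limit of the $q$-Chu--Vandermonde sum, which also underlies Bailey's lemma, reads
\[
\sum_j\frac{(-1)^jq^{j(j-1)/2}}{(q)_j(q)_{k-j}(q)_{\ell-j}}=\frac{q^{k\ell}}{(q)_k(q)_\ell}.
\]
For $j\le k,\ell$ we have
\[
(b^+)^{k-j}(b^-)^{\ell-j}e_\ell=v^{j(j+1)-k(k+1)/2-\ell(\ell+1)/2}\frac{\sqrt{(q)_k(q)_\ell}}{(q)_j}\,e_k.
\]
Together these give
\begin{equation}\label{eq:factor}
E(-zb^+)E(z^{-1}b^-)=(q)_\infty^{-1/2}\sum_{m\in\Z}v^{-(m^2-m)/2}z^mR(m).
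\end{equation}

The operators $b_i^\pm$ satisfy the $q$-boson relations. This reflects the identification of $H$ with the positive part of $U_v(\g)$~\cite{KOY}, but a direct proof is short.

\begin{lemma}\label{lem:boson}
On $H_0$ we have $b_i^-b_j^+=v^{-(\alpha_i,\alpha_j)}b_j^+b_i^-+\delta_{ij}(q^{-1}-1)$.
\end{lemma}

\begin{proof}
The case $i=j$ is immediate from the definitions. Let $y_j=\pi(U_{\bar\xi_j,F_j\xi_j})$. In a word ending in $j$, the coproduct gives
\[
d_j=d'\otimes\ga+d''\otimes\gc,\qquad y_j=-vd'\otimes\gc^*+d''\otimes\ga^*.
\]
As $d_j$ is diagonal, $d'=0$. So $b_j^+=d_j^{-1}y_j$, and this formula holds in every word.

Now take a word ending in $i\ne j$. For the $i$-th $SU(2)$ the vector $\xi_j$ is invariant, so $d_j$ commutes with $b_i^-$. If $(\alpha_i,\alpha_j)=0$, the same is true of $y_j$. Otherwise $F_j\xi_j$ is the top of a doublet, and $y_j=y'\otimes\ga+y''\otimes\gc$. Since $b^-\ga=v\ga b^-$ and $b^-\gc=v\gc b^-$, we get $b_i^-y_j=vy_jb_i^-$.
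\end{proof}

\subsection{The spectrum generator as a vacuum expectation value}

\begin{prop}\label{prop:wick}
For $\m\in\Z^L$, with $S_\m=0$ outside $\Gamma$,
\[
\langle\Omega,R_{i_1}(m_1)\cdots R_{i_L}(m_L)\Omega\rangle=(q)_\infty^{L/2}S_\m .
\]
\end{prop}

\begin{proof}
Let $z_j=X_{\ve_j}$, $Y_j^+=-z_jb_{i_j}^+$ and $Y_j^-=z_j^{-1}b_{i_j}^-$, where the quantum torus commutes with the operators on $H_0$. Consider
\[
G=\langle\Omega,E(Y_1^+)E(Y_1^-)\cdots E(Y_L^+)E(Y_L^-)\Omega\rangle .
\]
By the grading only $X_\m$ with $\m\in\Gamma$ occur, and each has a finite coefficient sum. For such $\m$ we have $\sum_jm_j=0$ and $z_1^{m_1}\cdots z_L^{m_L}=v^{\sum m_j^2/2}X_\m$. So \eqref{eq:factor} reduces the claim to $G=S$.

To justify reordering, multiply each $Y_j^\pm$ by a formal variable $t$ and each $X_{\ve_k-\ve_j}$ by $t^2$, and put $t=1$ at the end. Let $j<k$. If $i_j\neq i_k$, then $Y_j^-$ and $Y_k^+$ commute by Lemma~\ref{lem:boson}. If $i_j=i_k$, then with $X=X_{\ve_k-\ve_j}$,
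\[
[Y_j^-,Y_k^+]=(v-v^{-1})X,\qquad Y_j^-X=qXY_j^-,\qquad XY_k^+=qY_k^+X .
\]
The first two relations give $E(Y_j^-)Y_k^+=(Y_k^++X)E(Y_j^-)$. The third gives $E(Y_k^++X)=E(Y_k^+)E(X)$. We obtain the pentagon relation of~\cite{FK} in the form
\[
E(Y_j^-)E(Y_k^+)=E(Y_k^+)E(X)E(Y_j^-).
\]

Now move $E(Y_k^+)$ to the far left, for $k=1,2,\dots,L$ in turn. It commutes with the factors $E(X_{\ve_{k'}-\ve_j})$, $j<k'<k$, created earlier. Each time it passes an $E(Y_j^-)$ with $i_j=i_k$, it leaves $E(X_{\ve_k-\ve_j})$ immediately to the left of that factor. At the far left it acts as $1$. At the end no $b^+$ remains, so every $E(Y_j^-)$ acts as $1$ as well. What is left is the product \eqref{eq:S}.
\end{proof}

By \eqref{eq:R}, the operator $v^{m/2}R(m)$ has norm at most $(q)_\infty^{-1/2}v^{|m|/2}$. Hence
\begin{equation}\label{eq:bound}
|S_\m|\le(q)_\infty^{-L}\,v^{\frac12\sum_j|m_j|}.
\end{equation}
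Each $S_\m$ is a rational function of $v$. So \eqref{eq:index} converges both absolutely for $0<q<1$ and $v$-adically. Moreover the formal series is the asymptotic expansion of the numerical sum as $v\to0$.

\subsection{The trace}
For $\mu\in P$ define $\delta(\mu)\in\Z^L$ by $\delta(\mu)_j=(s_{i_{j+1}}\cdots s_{i_L}\mu,\alpha_{i_j})$. Let $P^w$ be the lattice of weights fixed by $w$.

\begin{lemma}\label{lem:flavor}
The map $\delta$ is an isomorphism from $P^w$ onto $\Gamma_0$.
\end{lemma}

\begin{proof}
For $\m\in\Gamma$ put $\nu_j=\sum_{k>j}m_k\alpha_{i_k}$. Then $-\langle\ve_j,\m\rangle=m_j+(\nu_j,\alpha_{i_j})$. The vector $\m$ lies in $\Gamma_0$ if and only if this number depends only on $i_j$. This means that it equals $(\mu,\alpha_{i_j})$ for a unique $\mu\in P$.

The resulting equations $m_j=(\mu-\nu_j,\alpha_{i_j})$ say, by descending induction on $j$, that $\m=\delta(\mu)$. Finally $\sum_j\delta(\mu)_j\alpha_{i_j}=\mu-w\mu$, so $\delta(\mu)\in\Gamma$ exactly when $\mu\in P^w$.
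\end{proof}

\begin{theorem}\label{thm:trace}
For every word $\ii$,
\[
\I_\ii(q,\psi)=\frac{D}{(q)_\infty^{r+f}}\sum_{\mu\in P^w}\psi(\delta(\mu))
\sum_{\lambda}\dim_q\lambda\ v^{C_\lambda-|\mu|^2}\Tr\big(T_\beta|V_\lambda[\mu]\big),
\]
where $\lambda$ runs over the dominant weights.
\end{theorem}

\begin{proof}
Fix $\mu\in P^w$ and let $\Pi$ be the orthogonal projection onto $\C\Omega$. Choose $\phi_n\in A_\mu$ with $\pi(\phi_n)\to\Pi$ in norm. By (Q2) we may take for $\pi(\phi_n)$ a fixed monomial of weight $\mu$ in the $d_i$ and $d_i^*$, times $\varrho^n$, times a phase. We compute in two ways the limit of $\mathcal L(\phi_n)$, where
\[
\mathcal L(\phi)=\langle\Omega,\pi(\T_{i_1}\cdots\T_{i_L}\phi)\Omega\rangle .
\]

The right-hand side of Lemma~\ref{lem:kernel} is a norm contraction of $\pi(\phi)$, and $\T_i$ maps $A_\nu$ to $A_{s_i\nu}$. Apply that lemma $L$ times and use Proposition~\ref{prop:wick}. The limit is
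\begin{equation}\label{eq:first}
(q)_\infty^L\sum_\m S_{\m+\delta(\mu)}S_\m .
\end{equation}

On the other hand $\mathcal L(U_{\xi\xi'})=(T_0T_\beta)_{\xi\xi'}$. By (Q4), Lemma~\ref{lem:twist} and $\|T_\beta\|\le1$, the functional $\mathcal L$ is bounded on $A_\mu$ for the norm $\mathsf h(\phi^*\phi)^{1/2}$. By (Q3) the $\phi_n$ form a Cauchy sequence for this norm, and
\[
\mathsf h(U_{\xi\xi'}^*\phi_n)\longrightarrow D\,\overline{(T_0)_{\xi\xi'}}\qquad(\xi'\in V_\lambda[\mu]).
\]
The limit vanishes unless $\xi$ has weight $w_0\mu$. Expanding in the orthogonal basis (Q4), we find that $\mathcal L(\phi_n)$ tends to
\begin{equation}\label{eq:second}
Dq^{(\rho,\mu)}\sum_\lambda\dim_q\lambda\ \Tr\big(T_0^*T_0T_\beta|V_\lambda[\mu]\big).
\end{equation}
Equate \eqref{eq:first} and \eqref{eq:second}, insert Lemma~\ref{lem:twist}, and sum over $\mu$ using Lemma~\ref{lem:flavor}.
\end{proof}

\section{Theta series with isotropic walls}\label{sec:theta}

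Let $V$ be a rational vector space with a symmetric form $B$ of signature $(r,f)$, where $r\ge f$. Put $Q(x)=\frac12B(x,x)$ and $\ee(x)=e^{2\pi ix}$, and let $\Lambda\subset V$ be a lattice. A quasi-polynomial on $\Lambda$ is a function that is polynomial on each coset of some sublattice of finite index. We call $y\in V_\R$ generic if $B(u,y)\notin\Q$ for all nonzero $u\in V$.

A function $\M$ on $V_\R$ with values in a vector space is \textbf{admissible} if it is a finite sum of functions of the following kind. Each is defined and locally constant off finitely many hyperplanes $u^\perp$, whose normals $u\in V$ span a totally isotropic subspace. This subspace may depend on the summand.

We say that $M:\Lambda\to\C$ has \textbf{isotropic walls} if there is an admissible $\M$, with values in quasi-polynomials, such that
\begin{equation}\label{eq:walls}
M(x)=\M(x+y_0)(x)\qquad\text{for all $x\in\Lambda$ and all small generic $y_0$.}
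\end{equation}

\subsection{Decomposition into hyperbolic frames}
A frame is a system of isotropic vectors $u_1,u_1',\dots,u_f,u_f'\in V$ that span $f$ mutually orthogonal planes and satisfy $B(u_i,u_i')>0$. The following lemma is in the spirit of the Solomon--Tits theorem, with frames in the role of apartments.

\begin{lemma}\label{lem:frames}
Let $\M$ be admissible and zero wherever $Q<0$. Then, off finitely many rational hyperplanes, $\M$ is a finite sum of constants times functions
\begin{equation}\label{eq:frame}
y\longmapsto\prod_{i=1}^f\tfrac12\big(\sgn B(u_i,y)+\sgn B(u_i',y)\big)
\end{equation}
attached to frames.
\end{lemma}

\begin{proof}
We use induction on $f$. If $f=0$, there are no walls and $\M$ is constant. If $f>0$ and there are no walls, then $\M=0$. Otherwise fix a nonzero isotropic $u'\in V$. Normalize the normal $u$ of each wall with $B(u,u')\ne0$ so that $B(u,u')=1$. On $u^\perp$ let $J_u$ be the value of $\M$ on the side $B(u,\cdot)>0$ minus its value on the other side.

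Take $y$ in general position and follow the ray $y-tu'$, where $t$ has the sign of $B(u',y)$. We have $Q(y-tu')=Q(y)-tB(u',y)\to-\infty$, so $\M$ is eventually zero on the ray. The ray crosses no wall whose normal is orthogonal to $u'$. It crosses $u^\perp$ exactly when $B(u,y)$ and $B(u',y)$ have the same sign. Adding up the jumps gives
\begin{equation}\label{eq:sweep}
\M(y)=\sum_u\tfrac12\big(\sgn B(u,y)+\sgn B(u',y)\big)\,J_u\big(y-B(u,y)u'\big).
\end{equation}

Only the summands of $\M$ that have $u^\perp$ as a wall contribute to $J_u$. All their normals are orthogonal to $u$. Hence $J_u$ is invariant under translation by $u$. It therefore defines an admissible function on $V'=\{u,u'\}^\perp$, and in \eqref{eq:sweep} it is evaluated at the orthogonal projection of $y$ to $V'$. It vanishes where $Q<0$, because $\M$ does. As $V'$ has signature $(r-1,f-1)$, the induction hypothesis applies to each $J_u$.
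\end{proof}

\subsection{Modularity}
For $f=1$, theta series defined by two isotropic vectors are treated in~\cite{GZ,Zw}. For completions of theta series on general cones see~\cite{WR}. The point of the next theorem is that no completion is needed. Let $\partial$ be the vector-valued derivative with $\partial\,\ee(B(x,\zeta))=x\,\ee(B(x,\zeta))$.

\begin{theorem}\label{thm:theta}
Let $M$ have isotropic walls and vanish where $Q<0$, and let $a\in V$. Assume that $\sum_x|M(x)|t^{Q(x+y)}<\infty$ for all $0<t<1$ and all $y\in V_\R$ near $0$ or near $a$. Put
\[
\Psi(\tau,\zeta)=\eta(\tau)^{-r-f}\sum_{x\in\Lambda}M(x)\,\ee\big(\tau Q(x+a)+B(x+a,\zeta)\big).
\]
Then near $\zeta=0$ we have a finite expansion
\begin{equation}\label{eq:Psi}
\Psi=\sum_jp_j(\partial)\,\Theta_j ,
\end{equation}
where the $p_j$ are polynomials and the $\Theta_j$ are quotients of products of unary theta functions and eta functions. Moreover $Z(\tau)=\Psi(\tau,0)$ has properties \textup{(1)} and \textup{(2)} of Theorem~\ref{thm:main}.
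\end{theorem}

\begin{proof}
\emph{The expansion.} A quasi-polynomial that vanishes at all distant lattice points of an open cone is zero. So the function $\M$ in \eqref{eq:walls} vanishes where $Q<0$. Fix a small generic $y_0$. By Lemma~\ref{lem:frames}, $M(x)$ is a finite sum of quasi-polynomials in $x$ times functions \eqref{eq:frame} evaluated at $x+y_0$.

The series $\Psi$ converges absolutely when $\operatorname{Im}\zeta/\operatorname{Im}\tau$ lies in a convex open set containing $0$ and $y_0-a$. We work first near $\operatorname{Im}\zeta=(y_0-a)\operatorname{Im}\tau$.

Take one term of the decomposition. Rescale its frame and complete it by an orthogonal basis of the positive definite complement. We can arrange that these vectors span a sublattice of $\Lambda$ on whose cosets the quasi-polynomial is a polynomial. On each coset the polynomial becomes an operator $p(\partial)$. The remaining sum is a product of $r-f$ unary theta functions and $f$ sums of the form
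\[
\sum_{m\in m_0+\Z,\ n\in n_0+\Z}\tfrac12\big(\sgn(m+e_1)+\sgn(n+e_2)\big)\,\ee(N\tau mn+mz+nz').
\]
Here $N=B(u_i,u_i')$, $z=B(u_i,\zeta)$ and $z'=B(u_i',\zeta)$. The numbers $e_1,e_2$ are the coordinates of $y_0-a$ along $u_i,u_i'$. The rational numbers $m_0,n_0$ are chosen with $0<m_0+e_1<1$ and $0<n_0+e_2<1$.

These inequalities are exactly the condition for absolute convergence in Kronecker's identity. That identity evaluates the sum as
\begin{equation}\label{eq:kron}
\frac{\eta(N\tau)^3\,\theta_{m_0+n_0}(N\tau,z+z')}{\theta_{n_0}(N\tau,z)\,\theta_{m_0}(N\tau,z')},
\qquad
\theta_s(\tau,z)=\sum_{k\in\Z}(-1)^k\ee\big(\tfrac\tau2(k+s-\tfrac12)^2+(k+s-\tfrac12)z\big).
\end{equation}
This proves \eqref{eq:Psi} on an open set, and near $\zeta=0$ by analytic continuation. We may take the $p_j$ homogeneous.

The factor $\eta^{-r-f}$ makes each $\Theta_j$ of weight zero. By the classical transformation laws there is a congruence subgroup $\mathcal G$ such that
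\begin{equation}\label{eq:jacobi}
\Theta_j(\gamma\tau,\zeta/J)=\ee\big(cQ(\zeta)/J\big)\,\Theta_j(\tau,\zeta),
\qquad \gamma=\begin{pmatrix}*&*\\c&d\end{pmatrix}\in\mathcal G,\quad J=c\tau+d .
\end{equation}

\emph{Property (1).} The terms of \eqref{eq:Psi} may have poles at $\zeta=0$. Restrict them to a line $\zeta=t\zeta_0$ with $\zeta_0$ generic, and let $\operatorname{CT}$ denote the coefficient of $t^0$. Since $\Psi$ is holomorphic at $0$, we have $Z=\sum_j\operatorname{CT}p_j(\partial)\Theta_j$.

The $k$-th Taylor coefficient in $z$ of a unary theta function divided by $\eta$ is quasimodular of weight $k$. By the triple product, the first nonzero Taylor coefficient of $\theta_s$ has no zeros in the upper half-plane. Hence $\operatorname{CT}p_j(\partial)\Theta_j$ is quasimodular of weight $\deg p_j$.

\emph{Property (2).} Differentiating \eqref{eq:jacobi} gives, for $\gamma\in\mathcal G$,
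\[
\ee\big(-cQ(\zeta)/J\big)\,\Psi(\gamma\tau,\zeta/J)=\sum_jp_j(J\partial+c\zeta)\,\Theta_j(\tau,\zeta).
\]
The left side is holomorphic at $\zeta=0$. The right side is a polynomial in $J$ and $c$ of bounded degree. Applying $\operatorname{CT}$, we get
\[
Z(\gamma\tau)=\sum_{k,l}J^kc^lZ_{kl}(\tau),
\]
a finite sum in which the $Z_{kl}$ do not depend on $\gamma$. As $\mathcal G$ has finite index, the functions $Z(\gamma\tau)$ with $\gamma\in SL_2(\Z)$ span a space of finite dimension $n$. We may assume $n>0$.

The rest is a standard argument. A basis of this space is a vector-valued modular form $F$ of weight zero. It is holomorphic, and by (1) there is a single $C$ such that each $\D^kF$ is $O(|q|^{-C})$ in vertical strips. Let $\mathcal N$ be the graded $\C[E_4,E_6]$-module generated by all $\D^kF$.

To a homogeneous $G\in\mathcal N$ attach the $n$ determinants obtained by putting $G$ in place of one column of $(F,\D F,\dots,\D^{n-1}F)$. Multiplying by a fixed even power of $\eta$ removes both their character and their growth. Since the Wronskian of $F$ is nonzero, this embeds $\mathcal N$ in $\C[E_4,E_6]^n$.

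So $\mathcal N$ is finitely generated, and some $\D^kF$ is a homogeneous combination of the $\D^jF$ with $j<k$. The same equation holds for $Z$.
\end{proof}

\section{Modularity of the Schur index}\label{sec:mod}

From now on $\ii$ is periodic and $\psi$ has finite order.

\subsection{The index as a theta series}
At $v=1$ the operator $T_i$ becomes the standard lift of $s_i$ to $K$. So $T_\beta$ becomes an element $g\in K$ of finite order that lifts $w$.

Let $\mu\in P^w$. By Lemma~\ref{lem:twist}, $T_\beta^m=\pm v^{n(C_\lambda-|\mu|^2)}$ on $V_\lambda[\mu]$. Hence the eigenvalues of $v^{-(\kappa-1)(C_\lambda-|\mu|^2)}T_\beta$ on this space are $2m$-th roots of unity. The trace of $T_\beta$ is a Laurent polynomial in $v$, because $T_\beta$ preserves Lusztig's integral form. By continuity in $v$,
\begin{equation}\label{eq:classical}
\Tr(T_\beta|V_\lambda[\mu])=v^{(\kappa-1)(C_\lambda-|\mu|^2)}\Tr(g|V_\lambda[\mu]).
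\end{equation}

Put $\Lambda=P\oplus P^w$ and $Q(\nu,\mu)=\frac\kappa2(|\nu|^2-|\mu|^2)$, a form of signature $(r,f)$. Put $a=(-\rho/\kappa,0)$. For $x\in W$ and dominant $\lambda$ define
\[
M\big(x(\lambda+\rho),\mu\big)=\sgn(x)\,\psi(\delta(\mu))\Tr(g|V_\lambda[\mu]),
\]
and let $M(\nu,\mu)=0$ for singular $\nu$. Weyl's formula gives
\[
D\dim_q\lambda=\sum_{x\in W}\sgn(x)\,q^{|\rho|^2-(x(\lambda+\rho),\rho)}.
\]
Insert this and \eqref{eq:classical} into Theorem~\ref{thm:trace} and complete the square. We obtain
\begin{equation}\label{eq:Z}
q^{-c_\ii/24}\,\I_\ii(q,\psi)=\eta(\tau)^{-r-f}\sum_{(\nu,\mu)\in\Lambda}M(\nu,\mu)\,q^{Q((\nu,\mu)+a)} .
\end{equation}

The function $M$ grows polynomially. On its support $|\mu|\le|\lambda|$, so $Q(\nu,\mu)\ge\kappa(\lambda,\rho)+\frac\kappa2|\rho|^2>0$. Also $(\nu,\rho)\le(\lambda+\rho,\rho)$ and $\kappa>1$. Hence $Q((\nu,\mu)+y)$ grows at least linearly in $|\lambda|$ for $y$ near $0$ or near $a$.

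This is the convergence hypothesis of Theorem~\ref{thm:theta}. Together with the remark after \eqref{eq:bound}, it also shows that the power series \eqref{eq:index} converges for $|v|<1$ and satisfies \eqref{eq:Z} there. Theorem~\ref{thm:main} now follows from Theorem~\ref{thm:theta} and the proposition below.

\subsection{The walls}
We use a theorem of Szenes and Vergne~\cite[Theorem 0.2]{SV}. Let $b_1,\dots,b_p$ be lattice vectors that span the space and lie in an open half-space. Let $\Box=\sum_k[0,1]b_k$, and let $\mathfrak c$ be a chamber of the cone they generate. For a quasi-polynomial $\varphi$, the function
\[
b\longmapsto\sum_{n\in\Z_{\ge0}^p,\ \sum n_kb_k=b}\varphi(n)
\]
agrees with a quasi-polynomial on the lattice points of $\mathfrak c-\Box$. The theorem is stated there for exponential polynomials; when $\varphi$ is a quasi-polynomial, the exponentials that occur are roots of unity.

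\begin{prop}\label{prop:walls}
The function $M$ has isotropic walls.
\end{prop}

\begin{proof}
Let $T$ be the maximal torus of $K$. Let $T'$ be the identity component of its $w$-fixed subgroup, and identify its Lie algebra with $\mathfrak s=P^w\otimes\R$. Only $w$-fixed weights contribute to the trace of $gs$ for $s\in T'$, and these weights are distinguished by $T'$. So $\Tr(g|V_\lambda[\mu])$ is the coefficient of $s^\mu$ in $\Tr(gs|V_\lambda)$.

Since $g$ centralizes $T'$, both lie in one maximal torus. After conjugation $gs$ becomes $t_0\,\iota(s)\in T$. Here $t_0=\exp(2\pi i\vartheta_0)$ with $\vartheta_0$ rational, and $\iota$ induces a rational isometric embedding of $\mathfrak s$ in $P\otimes\R$. Let $\nu\mapsto\bar\nu$ be the adjoint of this embedding.

The nonzero $\bar\alpha$ with $\alpha>0$ span $\mathfrak s$. After a further conjugation by $W$ they lie in an open half-space. Their zonotope $\Box$ has center $\bar\rho$.

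Put $\vartheta=2\pi i\vartheta_0+t\rho$ with $t$ small, and apply Weyl's character formula at $e^\vartheta\iota(s)$. Expand the factors of the denominator with $\bar\alpha\ne0$ as geometric series. For all $(\nu,\mu)\in\Lambda$, this shows that $M(\nu,\mu)$ is the coefficient of $t^0$ in
\begin{equation}\label{eq:kostant}
\psi(\delta(\mu))\sum_{x\in W}
\frac{\sgn(x)\,e^{(x\nu-\rho,\vartheta)}}{\prod_{\alpha>0,\ \bar\alpha=0}(1-e^{-(\alpha,\vartheta)})}
\sum_{n}e^{-\sum_\alpha n_\alpha(\alpha,\vartheta)} .
\end{equation}
The inner sum is over integers $n_\alpha\ge0$, indexed by the $\alpha>0$ with $\bar\alpha\ne0$, such that
\[
\sum_\alpha n_\alpha\bar\alpha=\overline{x\nu}-\mu-\bar\rho .
\]
The pole at $t=0$ has bounded order. So only finitely many Taylor coefficients of the exponentials matter, and each of them is a quasi-polynomial.

Let $\epsilon\in\mathfrak s$ be small, so that $\bar\rho+\epsilon\in\Box$. If $\overline{x\nu}-\mu+\epsilon$ lies in a chamber $\mathfrak c$, then $\overline{x\nu}-\mu-\bar\rho\in\mathfrak c-\Box$. If it lies outside the cone spanned by the $\bar\alpha$, the inner sum is empty. By the theorem of Szenes and Vergne, the contribution of $x$ to $M$ is therefore a quasi-polynomial in $(\nu,\mu)$. This quasi-polynomial depends only on the position of $\overline{x\nu}-\mu+\epsilon$ relative to finitely many rational hyperplanes $\theta^\perp\subset\mathfrak s$.

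We take for $\epsilon$ the image of $y_0$ under $(\nu,\mu)\mapsto\overline{x\nu}-\mu$. The walls of the term $x$ are then given by
\[
0=\kappa\,(\overline{x\nu}-\mu,\theta)=B\big((\nu,\mu),(x^{-1}\iota\theta,\theta)\big).
\]
For fixed $x$ the vectors $(x^{-1}\iota\theta,\theta)$ lie in the graph of an isometry, which is totally isotropic. This proves \eqref{eq:walls} and completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusion}\label{sec:concl}

The exponent $c_\ii$ was produced by the proof and not taken from physics. For $(\g,N)=(A_1,3)$, $(A_1,4)$ and $(A_2,3)$ it equals $-22/5$, $-6$ and $-8$. These are the known central charges of the chiral algebras of the theories $(A_1,A_2)$, $(A_1,A_3)$ and $(A_1,D_4)$~\cite{BR,CS}.

The argument also determines the flavored index. Flavor fugacities near $1$ are obtained by taking $\zeta$ in $0\oplus(P^w\otimes\C)$. By \eqref{eq:Psi}, the flavored index is then the restriction of a finite sum of derivatives of meromorphic Jacobi forms. This answers the analogue of Creutzig's question~\cite{Cr} for the traces \eqref{eq:index}. When $f=0$ there are no walls, and \eqref{eq:Z} is $\eta^{-r}$ times a positive definite theta series with quasi-polynomial coefficients.

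Theorem~\ref{thm:main} is a statement about the trace \eqref{eq:index}. That this trace counts local operators is the physical proposal of~\cite{CS}, and we have not constructed vertex algebras with these characters. Our proof gives no useful bound on the order of the differential equation. It also does not treat the theories $(\g,\g')$ in which both factors are of type $D$ or $E$.

\end{document}
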